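\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mob}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity of quasi-cluster algebras]{Rigidity and unistructurality of the quasi-cluster algebras of non-orientable surfaces}
\author{Claude}
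\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasi-cluster algebras of Dupont and Palesi are unistructural: the set of quasi-cluster variables determines the quasi-clusters. Among non-orientable surfaces this was known for M\"obius strips. The quasi-clusters are read off from the points of decorated Teichm\"uller space at which all variables are at least $1$, by looking at the variables that attain this bound. We also show that, for a non-orientable surface of rank at least $3$, every isomorphism of its abstract exchange graph with that of another surface comes from a unique mapping class. Together these results solve the isomorphism and automorphism problems for quasi-cluster algebras, with or without boundary coefficients. The two non-orientable surfaces of smaller rank are treated separately.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasi-cluster algebras}
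An oriented surface with marked points gives rise to a cluster algebra, whose cluster variables correspond to arcs and whose clusters correspond to triangulations \cite{FST}. Dupont and Palesi \cite{DP} extended this construction to compact surfaces $S$, orientable or not, with a finite set $M$ of marked points on the boundary. The resulting ring $\cA(S,M)$ is called a \emph{quasi-cluster algebra}.

Its generators, the \emph{quasi-cluster variables}, correspond to arcs and to one-sided simple closed curves. They are grouped into \emph{quasi-clusters} of a common size $n$, the \emph{rank}. Each variable of a quasi-cluster can be exchanged for exactly one other variable, so the quasi-clusters are the vertices of an $n$-regular \emph{exchange graph} $E(S,M)$.

For non-orientable $S$ this structure is not that of a cluster algebra. Some exchange polynomials are monomials, and others have more than two terms. Wilson \cite{W} showed that a modification of it fits into the theory of Laurent phenomenon algebras.

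\subsection{Unistructurality and the isomorphism and automorphism problems}
A cluster algebra is \emph{unistructural} if its set of cluster variables determines its clusters. Assem, Schiffler and Shramchenko conjectured that this always holds \cite{ASS2}. The conjecture was proved for unpunctured orientable surfaces by Bazier-Matte and Plamondon \cite{BP}, and for all skew-symmetrizable cluster algebras by Cao and Li \cite{CL}. These results do not cover non-orientable surfaces. Bazier-Matte, He, Huang, Luo and Wright \cite{BHHLW} proved unistructurality for the M\"obius strips, which are the non-orientable surfaces with finitely many quasi-cluster variables. To our knowledge, all the other non-orientable cases have been open.

Two related problems are to decide when two quasi-cluster algebras are isomorphic, and to compute their automorphism groups. For orientable surfaces they were solved through work of Fomin, Shapiro and Thurston \cite{FST}, Gu \cite{G}, and Bridgeland and Smith \cite{BS}; see also \cite{ASS1}. Bucher and Yakimov \cite{BY} gave a different proof.

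One can also forget the algebra and ask whether the exchange graph alone determines the surface. In the orientable setting, results of this kind are due to Korkmaz and Papadopoulos \cite{KP}, Aramayona, Koberda and Parlier \cite{AKP}, and Chang and Zhu \cite{CZ}. Arc complexes were treated by Irmak and McCarthy \cite{IM} and by Disarlo \cite{D}. The closest non-orientable result is Irmak's rigidity theorem \cite{I}. It concerns a different complex, defined without boundary marked points and having no closed curves among its vertices.

This paper settles these problems for all the surfaces considered in \cite{DP}. As there, punctures are not allowed.

\subsection{Rigidity of the exchange graph}
Write $\Mob_m$ for the M\"obius strip with $m$ marked points. It has rank $m$. The only non-orientable surfaces of rank less than $3$ are $\Mob_1$ and $\Mob_2$.

\begin{thmA}
Let $(S_1,M_1)$ be a non-orientable marked surface of rank at least $3$, and let $(S_2,M_2)$ be any marked surface. Every isomorphism of graphs $E(S_1,M_1)\to E(S_2,M_2)$ is induced by a homeomorphism $(S_1,M_1)\to(S_2,M_2)$, which is unique up to isotopy.
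\end{thmA}

The conclusion fails for $\Mob_1$ and $\Mob_2$; see \S\ref{ss:small}. The proof has three steps.

(I) Cycles of length at most $6$ in the graph determine the simplicial complex of arcs and one-sided curves.

(II) The one-sided curves can be recognized in this complex.

(III) A quasi-cluster with the largest possible number of one-sided curves is therefore sent to another such quasi-cluster. It shows how to cut each of the two surfaces into an orientable one. The orientable theorem provides a homeomorphism between the cut surfaces, which we glue back.

\subsection{Algebraic consequences}
By an \emph{isomorphism of quasi-cluster algebras} we mean a ring isomorphism that matches the quasi-cluster variables and matches the boundary variables. It is not assumed to respect quasi-clusters or mutations. Theorems B--D hold both with boundary coefficients and with all boundary variables set to $1$.

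A one-sided loop $t$ based at a marked point can be pushed off that point to give a one-sided closed curve $d$. We call $\{t,d\}$ a \emph{dual pair}.

\begin{thmB}
\textup{(a)} Every isomorphism of quasi-cluster algebras sends quasi-clusters to quasi-clusters and commutes with mutations. In particular, quasi-cluster algebras are unistructural: two of them with the same quasi-cluster variables and the same boundary variables have the same quasi-clusters.

\textup{(b)} Let $\cA(S,M)$ have rank $n$, and let $Y$ be a set of $n$ quasi-cluster variables. Suppose that every quasi-cluster variable is a Laurent polynomial in $Y$ and the boundary variables, with integer coefficients whose sum is positive. Then $Y$ becomes a quasi-cluster after replacing $x_d$ by $x_tx_d$ for each dual pair with $x_t,x_d\in Y$.
\end{thmB}

The sets allowed in (b) include the clusters of Wilson's modification. To prove Theorem B we consider decorated hyperbolic structures in which every lambda length is at least $1$. We show that two curves of lambda length exactly $1$ are then disjoint or dual. The idea of recognizing a cluster from the variables equal to $1$ comes from the theory of friezes \cite{CC,GS}; see \cite{FT} for its hyperbolic form on orientable surfaces.

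Theorems A and B give the following results. Here $\MCG(S,M)$ is the group of all homeomorphisms of $(S,M)$, modulo isotopies that fix $M$.

\begin{thmC}
The quasi-cluster algebras of two marked surfaces are isomorphic if and only if the marked surfaces are homeomorphic.
\end{thmC}

\begin{thmD}
If $(S,M)$ is non-orientable and different from $\Mob_1$ and $\Mob_2$, then
\[
\Aut\cA(S,M)\cong\Aut E(S,M)\cong\MCG(S,M).
\]
\end{thmD}

Sections \ref{s:back} and \ref{s:backiso} recall the facts we use. Section \ref{s:min} studies the variables of minimal value. Theorem A is proved in Section \ref{s:rec}, Theorems B and C in Section \ref{s:iso}, and Theorem D in Section \ref{s:aut}.

\section{Background on quasi-cluster algebras}\label{s:back}

We fix notation and state the results that we need from \cite{DP}.

\subsection{Quasi-triangulations}\label{ss:qt}
A \emph{marked surface} $(S,M)$ is a compact connected surface $S$ with nonempty boundary, together with a finite set $M\subset\partial S$ meeting every boundary component. Disks with at most three marked points are excluded. The points of $M$ divide $\partial S$ into \emph{boundary segments}. We denote the set of these by $\cB$.

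\begin{definition}
(a) An \emph{arc} is an isotopy class of simple curves with endpoints in $M$, otherwise disjoint from $\partial S$, and not homotopic relative to the endpoints to a point or to a boundary segment.

(b) A \emph{one-sided curve} is an isotopy class of simple closed curves in the interior of $S$ whose regular neighborhood is a M\"obius strip.

(c) A \emph{quasi-arc} is an arc or a one-sided curve. The set of quasi-arcs is denoted by $\cQ$.

(d) Two quasi-arcs are \emph{compatible} if they have representatives that are disjoint away from $M$. Distinct quasi-arcs that are not compatible are said to \emph{cross}.

(e) The sets of pairwise compatible quasi-arcs form the \emph{quasi-arc complex} $K(S,M)$. Its maximal faces are the \emph{quasi-triangulations}. Those consisting of arcs are \emph{triangulations}.
\end{definition}

A \emph{one-sided loop} is an arc $t$ with equal endpoints which reverses orientation. Pushing it into the interior gives its \emph{dual} one-sided curve $d$. These two cross, since their intersection number modulo $2$ is $1$. A regular neighborhood of $t$, pinched at the base point, is a copy of $\Mob_1$, and $t,d$ are the only quasi-arcs inside it. Its boundary $c$ is called a \emph{M\"obius loop}. Thus $t$ determines both $d$ and $c$. The loop $c$ is two-sided. It is an arc unless $(S,M)=\Mob_1$, in which case it is the boundary segment.

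The following facts are from \cite{DP}. Every quasi-triangulation $T$ has
\[
n=|M|-3\chi(S)
\]
elements. It cuts $S$ into triangles and annuli. There is one annulus for each one-sided curve $d\in T$, lying between $d$ and a M\"obius loop in $T\cup\cB$. After cutting along $d$, we refer to the resulting unmarked boundary circle as a \emph{hole}.

For $u\in T$ there is a unique quasi-arc $v\ne u$, the \emph{flip} of $u$, such that $\mu_uT=(T\setminus\{u\})\cup\{v\}$ is a quasi-triangulation. Both $u$ and $v$ lie in one piece of the surface cut along $T\setminus\{u\}$. We call this piece the \emph{flip region}. It has one of three forms:
\begin{enumerate}
\item[(R1)] a quadrilateral, with diagonals $u$ and $v$;
\item[(R2)] a copy of $\Mob_1$, with dual pair $\{u,v\}$;
\item[(R3)] a digon with a hole, where $u$ and $v$ are the loops around the hole based at the two corners.
\end{enumerate}
The \emph{exchange graph} $E(S,M)$ has the quasi-triangulations as vertices and the flips as edges. It is connected. Since flips are unique, two isomorphisms of quasi-arc complexes that agree on one quasi-triangulation are equal.

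\subsection{Lambda lengths}\label{ss:lambda}
A point of the \emph{decorated Teichm\"uller space} is a marked hyperbolic structure on $S\setminus M$ with geodesic boundary, having an ideal vertex and a chosen horocycle at each marked point. Every quasi-arc has a unique geodesic representative, which determines it. Distinct quasi-arcs cross exactly when their geodesics meet.

An arc or boundary segment $\alpha$ has lambda length $x_\alpha=e^{\ell/2}$, where $\ell$ is the signed distance along $\alpha$ between the horocycles at its ends \cite{P}. A one-sided curve $\alpha$ of length $\ell$ has $x_\alpha=2\sinh(\ell/2)$.

For each quasi-triangulation $T$, the functions $x_\alpha$, $\alpha\in T\cup\cB$, identify the decorated Teichm\"uller space with $\RR_{>0}^{T\cup\cB}$ \cite{DP}. In the three kinds of flip region they satisfy, respectively,
\begin{align}
x_ux_v&=x_{a}x_{c}+x_{b}x_{e} &&\text{(sides $a,b,c,e$ in cyclic order)},\label{e:1}\\
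x_ux_v&=x_c &&\text{(boundary $c$)},\label{e:2}\\
x_ux_v&=(x_a+x_b)^2+x_d^2x_ax_b &&\text{(sides $a,b$ and hole $d$)}.\label{e:3}
\end{align}

We treat two conventions at once. \emph{With coefficients}, $\cT$ denotes the decorated Teichm\"uller space. \emph{Without coefficients}, it denotes the subspace where $x_b=1$ for all $b\in\cB$. In either case the \emph{quasi-cluster algebra} $\cA(S,M)$ is the ring of functions on $\cT$ generated by the $x_\alpha$, $\alpha\in\cQ$, and the $x_b^{\pm1}$, $b\in\cB$. The sets $\{x_\alpha:\alpha\in T\}$ are its \emph{quasi-clusters}, and \emph{mutation} is the operation induced by a flip. Each quasi-cluster is algebraically independent over the ground ring $\ZZ[x_b^{\pm1}:b\in\cB]$, and $\cA(S,M)$ lies in the field that it generates over that ring.

The points of $\cT$ are exactly the ring homomorphisms $\cA(S,M)\to\RR$ that are positive on all $x_\alpha$, $\alpha\in\cQ\cup\cB$. Indeed, such a homomorphism agrees with evaluation at some point on the variables indexed by $T\cup\cB$. It then agrees on all variables, by \eqref{e:1}--\eqref{e:3} and the connectedness of $E(S,M)$.

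\subsection{The matrix model}\label{ss:matrix}
Horocycles in the hyperbolic plane correspond to nonzero vectors of $\RR^2$ up to sign. Isometries correspond to real matrices of determinant $\pm1$ up to sign, acting linearly on these vectors. The center of a horocycle is the line spanned by its vector. The lambda length between two horocycles $\xi,\eta$ is $|\det(\xi,\eta)|$.

A point of $\cT$ realizes the universal cover of $S\setminus M$ as a closed convex subset $\widetilde S$ of the hyperbolic plane. The lifts of the marked points become its ideal \emph{vertices}, and we identify each vertex with the vector of its horocycle. A lift of a one-sided curve $d$ is the axis of a deck transformation $g$ representing $d$, with
\[
\det g=-1,\qquad |\tr g|=x_d.
\]
No nontrivial deck transformation fixes a point of the hyperbolic plane. Otherwise it would also fix the nearest point of $\widetilde S$.

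\section{Background on isomorphisms}\label{s:backiso}

Here we define the maps under study and recall the orientable case.

\subsection{Isomorphisms of quasi-cluster algebras}
Let $\cA_1$ and $\cA_2$ be quasi-cluster algebras, both with or both without coefficients.

\begin{definition}
The set $\Iso(\cA_1,\cA_2)$ consists of the ring isomorphisms $\cA_1\to\cA_2$ that map the set of quasi-cluster variables onto the set of quasi-cluster variables, and the set of boundary variables onto the set of boundary variables. We put $\Aut\cA=\Iso(\cA,\cA)$.
\end{definition}

By Theorem B(a), requiring in addition that quasi-clusters and mutations be preserved, as in \cite{ASS1}, leads to the same notion.

A homeomorphism $f\colon(S_1,M_1)\to(S_2,M_2)$ transports decorated hyperbolic structures. It therefore induces an isomorphism $x_\alpha\mapsto x_{f(\alpha)}$, which depends only on the isotopy class of $f$. It also induces isomorphisms of the quasi-arc complexes and of the exchange graphs.

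\subsection{Orientable surfaces}
Let $T$ be a triangulation of an oriented marked surface. Its signed adjacency matrix $B=(b_{ij})_{i,j\in T}$ is defined as follows \cite{FST}: $b_{ij}$ is the number of triangles in which $j$ follows $i$ clockwise, minus the number in which $i$ follows $j$. As there are no punctures, no cancellation occurs. Thus $|b_{ij}|\le2$ counts the triangles having both $i$ and $j$ as sides, and the graph of $B$ is connected.

\begin{theorem}[\cite{FST,G,BS}; see {\cite[Theorems B and C]{BY}}]\label{t:or}
Let $T_1$ and $T_2$ be triangulations of oriented marked surfaces without punctures. Every bijection $T_1\to T_2$ that preserves the signed adjacency matrix is induced by an orientation-preserving homeomorphism of the marked surfaces.
\end{theorem}

Every exception in the cited theorems involves a punctured surface. We need the following form of this result; compare \cite{D,CZ}. We include the deduction in order to cover the surfaces of small rank.

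\begin{proposition}\label{p:or}
If $S_1$ and $S_2$ are orientable, then every isomorphism $\psi\colon K(S_1,M_1)\to K(S_2,M_2)$ is induced by a homeomorphism.
\end{proposition}

\begin{proof}
Orient both surfaces. Let $B$ and $B'$ be the matrices of $T$ and $\psi(T)$, both indexed by $T$. For $i\ne j$, the link of $T\setminus\{i,j\}$ is a $4$-cycle, a $5$-cycle or an infinite line, according as $|b_{ij}|$ is $0$, $1$ or $2$. Hence $|b'_{ij}|=|b_{ij}|$, and this holds for every $T$.

We claim that $b_{ik}b_{kj}$ and $b'_{ik}b'_{kj}$ have the same sign for distinct $i,j,k$. If not, we may assume by symmetry that
\[
b_{ik}b_{kj}>0>b'_{ik}b'_{kj}.
\]
A flip acts on these matrices by mutation \cite{FST}. The flip at $k$ thus leaves $b'_{ij}$ unchanged and changes $b_{ij}$ by $\pm b_{ik}b_{kj}$. The absolute values remain equal, so $2|b_{ij}|=b_{ik}b_{kj}$. It follows that the quiver of $B'$ on $i,j,k$ is an acyclic triangle with a double arrow. Mutating at the vertex which is neither its source nor its sink creates an entry of absolute value at least $3$. This is impossible, and the claim follows.

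Each column of $B'$ is therefore the corresponding column of $B$ up to sign. Skew-symmetry and connectedness give $B'=\pm B$. After reversing the orientation of $S_2$ if necessary, Theorem \ref{t:or} gives a homeomorphism that agrees with $\psi$ on $T$, and hence everywhere.
\end{proof}

\section{Variables of minimal value}\label{s:min}

The aim of this section is Proposition \ref{p:alg}, which expresses compatibility in terms of the ring $\cA(S,M)$ and its variables.

\subsection{Admissible points}

\begin{definition}
A point $p\in\cT$ is \emph{admissible} if $x_b(p)=1$ for all $b\in\cB$ and $x_\alpha(p)\ge1$ for all $\alpha\in\cQ$. For such a point, put
\[
U(p)=\{\alpha\in\cQ: x_\alpha(p)=1\}.
\]
\end{definition}

\begin{lemma}\label{l:pT}
For every quasi-triangulation $T$, the point $p_T$ at which $x_\alpha=1$ for all $\alpha\in T\cup\cB$ is admissible.
\end{lemma}

\begin{proof}
Flip each one-sided curve of $T$. By \eqref{e:2} this does not change $p_T$, so we may assume that $T$ is a triangulation.

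Normalize one triangle of the lift of $T$ to have vertices $(1,0)$, $(0,1)$ and $(1,1)$. If a lifted triangle has vertices $\xi,\eta,\zeta$, then all three determinants are $\pm1$, so $\zeta=\pm\xi\pm\eta$. By induction all vertices lie in $\ZZ^2$, and the ends of each side form a basis of $\ZZ^2$. The deck transformations therefore have integer matrices. By \S\ref{ss:matrix}, every $x_\alpha(p_T)$ is an integer. It is positive, hence at least $1$.
\end{proof}

\begin{lemma}\label{l:sep}
At an admissible point, $|\det(\xi,\eta)|\ge1$ for any two distinct vertices $\xi,\eta$ of $\widetilde S$.
\end{lemma}

\begin{proof}
Let $m$ be the infimum of these numbers. If all horocycles are shrunk by a sufficiently large common amount, they bound disjoint embedded neighborhoods of the ideal vertices of $S\setminus M$. All the lambda lengths then exceed $1$. Shrinking multiplies them by a common constant, so $m>0$.

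Take a pair with $\lambda=|\det(\xi,\eta)|<\sqrt2\,m$. If the geodesic from $\xi$ to $\eta$ crossed one of its translates, the Ptolemy relation for the four endpoints would give $\lambda^2\ge2m^2$. So this geodesic projects to a simple curve, which is an arc or a boundary segment. Hence $\lambda\ge1$. As $\lambda$ can be chosen arbitrarily close to $m$, we get $m\ge1$.
\end{proof}

\subsection{Crossings between quasi-arcs of value 1}

\begin{proposition}\label{p:ones}
If $p$ is admissible, then any two distinct elements of $U(p)$ are compatible or form a dual pair.
\end{proposition}

\begin{proof}
Suppose that $\alpha,\beta\in U(p)$ cross, and choose crossing lifts. If both are arcs, the Ptolemy relation and Lemma \ref{l:sep} give $x_\alpha x_\beta\ge2$, a contradiction.

So let $\beta$ be a one-sided curve. Put $\tau=(1+\sqrt5)/2$. Since $x_\beta=1$, we can choose coordinates in which the deck transformation along the lift of $\beta$ is
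\[
g=\begin{pmatrix}\tau&0\\0&-\tau^{-1}\end{pmatrix}.
\]
The endpoints of this lift are the two coordinate axes of $\RR^2$.

\emph{Case 1: $\alpha$ is an arc.} The endpoints of its lift separate the coordinate axes. They can thus be written as $\xi=(\xi_1,\xi_2)$ and $\eta=(\eta_1,-\eta_2)$ with all $\xi_i,\eta_i>0$. Put $P=\xi_1\eta_2$ and $Q=\xi_2\eta_1$. Then $P+Q=x_\alpha=1$, and
\[
|\det(\xi,g\eta)|=|\tau^{-1}P-\tau Q|,\qquad
|\det(\xi,g^{-1}\eta)|=|\tau P-\tau^{-1}Q|.
\]
If $Q\le1/2$, both $\tau^{-1}P$ and $\tau Q$ lie in $(0,1)$, so the first determinant is less than $1$. If $P\le1/2$, the second one is less than $1$. By Lemma \ref{l:sep}, the vertex $\xi$ equals $g\eta$ or $g^{-1}\eta$.

Hence $\alpha$ is a loop that is freely homotopic to $\beta$, up to direction. It is therefore a one-sided loop, and its dual curve is $\beta$.

\emph{Case 2: $\alpha$ is a one-sided curve.} The deck transformation along its lift can be written as
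\[
h=\begin{pmatrix}a&b\\c&1-a\end{pmatrix},\qquad \det h=-1.
\]
Its eigenvectors $(z,1)$ satisfy $cz^2+(1-2a)z-b=0$. The two lifts cross, so the roots have opposite signs, that is, $bc>0$. Since $bc=1+a-a^2$, this means $-\tau^{-1}<a<\tau$. Consequently
\[
s=\tr(gh)=\sqrt5\,a-\tau^{-1}\quad\text{satisfies}\quad -2<s<3.
\]
By Cayley--Hamilton, $h^{-1}=h-I$, so $\tr(gh^{-1})=s-1$. One of the deck transformations $gh$ and $gh^{-1}$ thus has determinant $1$ and trace in $(-2,2)$. It is a nontrivial rotation, which contradicts \S\ref{ss:matrix}.
\end{proof}

\subsection{An algebraic test for compatibility}

\begin{lemma}\label{l:extra}
If $\gamma\in U(p_T)\setminus T$, then $x_\gamma x_u=x_c$ for some $u\in T$ and $c\in T\cup\cB$.
\end{lemma}

\begin{proof}
By maximality of $T$, the quasi-arc $\gamma$ crosses some $u\in T$. By Proposition \ref{p:ones}, $\{\gamma,u\}$ is a dual pair. Let $c$ be its M\"obius loop, so that $x_\gamma x_u=x_c$. If $c$ is an arc, it lies in $U(p_T)$ and belongs to no dual pair. It then crosses no element of $T$, so $c\in T$.
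\end{proof}

\begin{proposition}\label{p:alg}
Let $\alpha$ and $\beta$ be distinct quasi-arcs.
\begin{enumerate}
\item[(a)] We have $x_\alpha\ne x_\beta$.
\item[(b)] They are compatible or dual if and only if $x_\alpha(p)=x_\beta(p)=1$ for some admissible point $p$.
\item[(c)] If they are compatible or dual, then they are dual if and only if $x_\alpha x_\beta=x_\gamma$ for some $\gamma\in\cQ\cup\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose $x_\alpha=x_\beta$, and choose $T$ containing $\alpha$. Then $\beta\in U(p_T)$. Either $\beta\in T$, or Lemma \ref{l:extra} gives $x_\alpha x_u=x_c$. Both possibilities contradict the algebraic independence of the quasi-cluster of $T$.

(b) One direction is Proposition \ref{p:ones}. For the other, take $p=p_T$, which is admissible by Lemma \ref{l:pT}. If $\alpha,\beta$ are compatible, let $T$ contain both. If they are dual, let $T\cup\cB$ contain $\alpha$ and their M\"obius loop, and use \eqref{e:2}.

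(c) A dual pair satisfies \eqref{e:2}. Suppose instead that $\alpha,\beta$ lie in a quasi-triangulation $T$ and that $x_\alpha x_\beta=x_\gamma$. Then $x_\gamma(p_T)=1$. Either $\gamma\in T\cup\cB$, or Lemma \ref{l:extra} gives $x_\alpha x_\beta x_u=x_c$. In both cases a monomial of degree at least $2$ in the quasi-cluster of $T$ equals one of degree at most $1$. This is impossible.
\end{proof}

\section{Recovering the surface from its exchange graph}\label{s:rec}

We now prove Theorem A. After two preliminary lemmas, Steps (I), (II) and (III) are carried out in \S\ref{ss:I}, \S\ref{ss:II} and \S\ref{ss:III}.

\subsection{Two lemmas on flips}

\begin{lemma}\label{l:fill}
Let $u\in T$ have flip $v$ and flip region $R$. Let $s\in T\setminus\{u\}$ lie on the boundary of $R$, as a side or as the hole. Then every quasi-arc that crosses $s$ also crosses $u$ or $v$.
\end{lemma}

\begin{proof}
Use geodesic representatives. Suppose that $s$ is a side of $R$. In each of the cases (R1)--(R3), the piece of $R\setminus(u\cup v)$ adjacent to that side is a convex polygon. Its other sides lie on $u\cup v$, and its only ideal vertices are the two ends of $s$. A geodesic that enters it through $s$ must leave it through $u$ or $v$.

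Suppose that $s$ is the hole in (R3). The loops $u$ and $v$ meet twice, and two of their subarcs bound a M\"obius strip with core $s$. This strip contains no marked point and no one-sided curve other than $s$. A quasi-arc crossing $s$ must therefore leave it.
\end{proof}

\begin{lemma}\label{l:conn}
The quasi-triangulations containing a given quasi-arc span a connected subgraph of $E(S,M)$.
\end{lemma}

\begin{proof}
For an arc, cut along it and use the connectedness of the exchange graphs of the pieces.

Let $d$ be a one-sided curve. We may assume that $(S,M)\ne\Mob_1$. Every quasi-triangulation containing $d$ contains a M\"obius loop $c$ around $d$. Those containing $d$ and a fixed $c$ span a connected subgraph, as one sees by cutting along $c$. It remains to pass between different loops.

Cut $S$ along $d$, and call a simple path from the hole to $M$ a \emph{spoke}. Each M\"obius loop around $d$ bounds a neighborhood of the union of the hole and a spoke. Suppose that two spokes are disjoint away from $M$ and give different loops. A neighborhood of their union with the hole is a digon with a hole. Neither of its sides is contractible, since the spokes are not isotopic. So it is a region of type (R3), and the two loops are related by a flip that keeps $d$.

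Finally, any two spokes $\rho,\rho'$ are joined by a sequence of spokes in which consecutive ones are disjoint away from $M$. This follows from the usual surgery \cite{H}. Follow $\rho'$ from the hole to its first intersection with $\rho$, and continue along $\rho$ to $M$. A small perturbation of this path is disjoint from $\rho$ and meets $\rho'$ fewer times than $\rho$ does. Now use induction.
\end{proof}

\subsection{From the graph to the quasi-arc complex}\label{ss:I}
Fix an edge $T,T'$ of the exchange graph, where $T'=\mu_uT$. Let $v$ be the flip of $u$, and let $R$ be the flip region. For $s\in T\cap T'$, let $F_s$ be the subgraph spanned by the quasi-triangulations containing $T\setminus\{u,s\}$. It is $2$-regular and contains the path $\mu_sT,\,T,\,T',\,\mu_sT'$.

\begin{lemma}\label{l:faces}
For all but at most one $s\in T\cap T'$, the graph $F_s$ is a cycle of length at most $6$. If $s$ is not on the boundary of $R$, then $F_s$ is a $4$-cycle.
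\end{lemma}

\begin{proof}
If $s$ is not on the boundary of $R$, the flips of $s$ and $u$ take place in different regions and commute.

Otherwise, $F_s$ is the graph of quasi-triangulations of the region obtained from $R$ by gluing back along $s$. The possibilities are as follows.
\begin{center}
\begin{tabular}{llll}
$R$ & across $s$ lies & resulting region & $F_s$\\ \hline
(R1) & a triangle & pentagon & $5$-cycle\\
(R1) & an annulus & triangle with a hole & $6$-cycle\\
(R1) & $R$, non-orientably & $\Mob_2$ & $6$-cycle\\
(R1) & $R$, orientably & annulus & $*$\\
(R2) & a triangle & $\Mob_2$ & $6$-cycle\\
(R3) & $R$, with $s$ the hole & $\Mob_2$ & $6$-cycle\\
(R3) & a triangle & triangle with a hole & $6$-cycle\\
(R3) & an annulus & monogon with two holes & $*$
\end{tabular}
\end{center}
Any other gluing would produce a closed surface or an interior marked point.

Suppose that two different elements $s$ fell into the rows marked $*$. In case (R1), all four sides of $R$ would be glued in pairs. In case (R3), both sides of $R$ would bound M\"obius strips. Either way $S$ would have no boundary, a contradiction.
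\end{proof}

Let $s,r\in T\cap T'$, and put $A=\mu_sT$ and $D=\mu_rT'$. Call the path $A,T,T',D$ \emph{linked} if one of the following holds:
\begin{enumerate}
\item[(L1)] the distance from $A$ to $D$ is at most $2$;
\item[(L2)] neither $A,T,T'$ nor $T,T',D$ lies on a $4$-cycle, and there is a second path of length $3$ from $A$ to $D$.
\end{enumerate}
These conditions refer only to the abstract graph.

\begin{lemma}\label{l:linked}
If the path is linked, then $s=r$. Conversely, if $s=r$ and $F_s$ is a cycle of length at most $6$, then the path is linked.
\end{lemma}

\begin{proof}
Let $s'$ be the flip of $s$ in $T$, and let $r'$ be the flip of $r$ in $T'$.

Suppose that $s\ne r$. Then $s,v,r'$ belong to $D$, and they cross the elements $s',u,r$ of $A$, respectively. Thus
\[
A\setminus D=\{s',u,r\},\qquad D\setminus A=\{s,v,r'\},
\]
and (L1) fails. Assume that the first condition of (L2) holds. By Lemma \ref{l:faces}, both $s$ and $r$ lie on the boundary of $R$. By Lemma \ref{l:fill}, $s'$ crosses $v$ and $r'$ crosses $u$.

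Each step of a path of length $3$ from $A$ to $D$ replaces an element of $A\setminus D$ by one of $D\setminus A$. Now $v$ crosses both $s'$ and $u$, while $r'$ crosses both $u$ and $r$. The first step must therefore introduce $s$, and it leads to $T$. The second must introduce $v$, and it leads to $T'$. So there is only one such path, and (L2) fails.

Now let $s=r$. If $F_s$ has length at most $5$, then (L1) holds. Suppose that it has length $6$. The other half of $F_s$ is a second path from $A$ to $D$. Since $A$ and $T'$ differ in two elements, each of their common neighbors contains $A\cap T'=T\setminus\{u,s\}$. It thus lies on $F_s$ and equals $T$. The same argument applies to $T$ and $D$. Hence (L2) holds.
\end{proof}

\begin{proposition}\label{p:graph}
Every isomorphism $\Phi\colon E(S_1,M_1)\to E(S_2,M_2)$ is induced by a unique isomorphism $\psi\colon K(S_1,M_1)\to K(S_2,M_2)$.
\end{proposition}

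\begin{proof}
For each $T$, define a bijection $\psi_T\colon T\to\Phi(T)$ by
\[
\Phi(\mu_sT)=\mu_{\psi_T(s)}\Phi(T).
\]
If $T$ and $T'$ are adjacent, then $\psi_T$ and $\psi_{T'}$ both map $T\cap T'$ onto $\Phi(T)\cap\Phi(T')$. Since $\Phi$ preserves linked paths, Lemmas \ref{l:faces} and \ref{l:linked} show that these two bijections agree on all but at most one element. Hence they agree on all of $T\cap T'$.

By Lemma \ref{l:conn}, $\psi(s)=\psi_T(s)$ does not depend on the choice of $T\ni s$. The same construction for $\Phi^{-1}$ gives the inverse of $\psi$. We have $\psi(T)=\Phi(T)$ for every $T$, so $\psi$ is an isomorphism of complexes. Any isomorphism inducing $\Phi$ restricts to $\psi_T$ on $T$, which proves uniqueness.
\end{proof}

\subsection{Recognizing one-sided curves}\label{ss:II}

\begin{definition}
An \emph{isolated pair} in $K(S,M)$ is a datum $(c;\{u,v\})$ of three distinct quasi-arcs such that
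\begin{itemize}
\item $u$ and $v$ cross each other and are compatible with $c$;
\item every quasi-arc outside $\{c,u,v\}$ that is compatible with $c$ is compatible with both $u$ and $v$.
\end{itemize}
We call $u$ and $v$ its \emph{members}.
\end{definition}

\begin{lemma}\label{l:pairs}
In rank at least $3$, the isolated pairs are exactly the following:
\begin{enumerate}
\item[(i)] $c$ cuts off a quadrilateral whose other three sides are boundary segments, and $u,v$ are its diagonals;
\item[(ii)] $c$ is a M\"obius loop, and $\{u,v\}$ is the dual pair inside it.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii), $u$ and $v$ are the only quasi-arcs on one side of the separating arc $c$. So these are isolated pairs.

Conversely, let $(c;\{u,v\})$ be an isolated pair, and choose $T$ containing $c$ and $u$. All elements of $T\setminus\{u\}$ are compatible with $v$, so $v$ is the flip of $u$. Let $R$ be the flip region.

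Suppose that some $s\in T\setminus\{c,u\}$ lies on the boundary of $R$. Its flip is different from $c,u,v$ and is compatible with $c$. It is therefore compatible with $u$ and $v$, contrary to Lemma \ref{l:fill}. Thus $R$ is bounded only by $c$ and boundary segments.

If $c$ did not occur on the boundary of $R$, or occurred as two sides, or occurred as the hole, then $R$ would cover $S$. We would have $T\subseteq\{c,u\}$, contrary to the assumption on the rank. So $c$ occurs as exactly one side, and $R$ has no hole. This gives (i) or (ii).
\end{proof}

\begin{proposition}\label{p:types}
In rank at least $3$, a quasi-arc is a one-sided loop if and only if it is a member of exactly one isolated pair. Consequently, an isomorphism of quasi-arc complexes of rank at least $3$ matches the one-sided loops, together with their dual curves and their M\"obius loops. In particular, it matches the one-sided curves.
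\end{proposition}

\begin{proof}
We go through the members found in Lemma \ref{l:pairs}.

A member $u$ of a pair of type (i) cuts off two consecutive segments of a boundary component with at least three marked points. Its endpoints are distinct, so it is not a loop. Adding the preceding segment or the following segment gives two quadrilaterals with diagonal $u$. Since $S$ is not a square, their fourth sides are arcs and their other diagonals are different. So $u$ is a member of at least two isolated pairs.

A one-sided curve $d$ lies in a quasi-triangulation together with a M\"obius loop $c$ around it. The flip of $c$ has type (R3) and produces a second M\"obius loop around $d$. So $d$ is a member of at least two isolated pairs.

A one-sided loop determines its dual curve and its M\"obius loop. So it is a member of exactly one isolated pair, and that pair identifies the other two. The last assertion follows because every one-sided curve is dual to some loop.
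\end{proof}

\subsection{Construction of the homeomorphism}\label{ss:III}
The next lemma is used for uniqueness, and again in Section \ref{s:aut}.

\begin{lemma}\label{l:tri}
Let $(S,M)$ be non-orientable of rank $n\ge3$, and let $b\in\cB$. There is a triangulation containing a M\"obius loop $c$ such that the triangle outside $c$ has sides $c,b,e$, where $e\ne c$ is an arc.
\end{lemma}

\begin{proof}
Join a one-sided curve to an endpoint of $b$ by a spoke. This gives a M\"obius loop $c$ based at that endpoint. Cutting off the M\"obius strip leaves a marked surface of rank $n-2\ge1$, in which $c$ and $b$ are consecutive boundary segments. Let $e$ be the arc that cuts off these two segments. Extend $c$, $e$ and the one-sided loop inside $c$ to a triangulation.
\end{proof}

\begin{proof}[Proof of Theorem A]
The rank is the degree of the exchange graph, so both surfaces have the same rank $n\ge3$. Let $\psi$ be the isomorphism of quasi-arc complexes given by Proposition \ref{p:graph}.

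\emph{Cutting.} Choose a quasi-triangulation of $(S_1,M_1)$ with the largest possible number of one-sided curves, say $d_1,\dots,d_g$. Let $c_i$ be its M\"obius loop around $d_i$, and let $t_i$ be the one-sided loop inside $c_i$. Flipping every $d_i$ to $t_i$ gives a triangulation $T$.

The part of $S_1$ outside the $g$ M\"obius strips is orientable. Otherwise it would contain a further one-sided curve, contrary to the choice of $g$. By Proposition \ref{p:types}, the image of our quasi-triangulation also has the largest possible number of one-sided curves. Moreover, $\psi(c_i)$ is the M\"obius loop of the dual pair $\{\psi(t_i),\psi(d_i)\}$. So the corresponding part of $S_2$ is orientable too.

Let $S_1^+$ be obtained by cutting $S_1$ along the $t_i$, and $S_2^+$ by cutting $S_2$ along the $\psi(t_i)$. The strip inside $c_i$ becomes a triangle $\Delta_i$ whose other two sides are boundary segments. Define $\Delta_i'\subset S_2^+$ in the same way. Both $S_1^+$ and $S_2^+$ are connected orientable marked surfaces. Their arc complexes are the links of $\{t_1,\dots,t_g\}$ and of its image, so $\psi$ restricts to an isomorphism between them. By Proposition \ref{p:or}, this restriction is induced by a homeomorphism $f^+\colon S_1^+\to S_2^+$. After an isotopy, $f^+$ maps the chosen representative of each $c_i$ onto that of $\psi(c_i)$.

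\emph{Gluing.} The triangle $f^+(\Delta_i)$ is bounded by $\psi(c_i)$ and two boundary segments. If it were not $\Delta_i'$, then $S_2^+$ would be a square. This would force $g=1$ and $n=2$. Hence $f^+(\Delta_i)=\Delta_i'$ for every $i$.

Remove these triangles from both surfaces. The surface $S_1$ is recovered from what remains by identifying the two ends of each $c_i$ and attaching a M\"obius strip along the resulting circle. The same holds for $S_2$. Every homeomorphism between the boundary circles of two M\"obius strips extends over the strips. So $f^+$ yields a homeomorphism $f\colon(S_1,M_1)\to(S_2,M_2)$.

It agrees with $\psi$ on $T\setminus\{t_1,\dots,t_g\}$. It also sends $t_i$ to the only arc inside $\psi(c_i)$, which is $\psi(t_i)$. Thus $f$ agrees with $\psi$ on $T$, and therefore on all quasi-arcs.

\emph{Uniqueness.} Let $f$ be a homeomorphism of $(S_1,M_1)$ acting trivially on the exchange graph. By Proposition \ref{p:graph}, it fixes every quasi-arc. Take a triangulation as in Lemma \ref{l:tri}. After an isotopy, $f$ maps each of its arcs to itself.

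Then $f$ preserves the strip inside $c$, and hence the triangle with sides $c,b,e$. It preserves $c$ and $e$, so it fixes each corner of that triangle. Passing from one triangle to the next, we find that $f$ fixes every corner of every triangle. It is therefore isotopic to the identity.
\end{proof}

\section{Unistructurality and the isomorphism problem}\label{s:iso}

Theorem B uses only Section \ref{s:min}. Combining it with Theorem A then gives Theorem C.

\subsection{Unistructurality}

\begin{proposition}\label{p:uni}
For $\phi\in\Iso(\cA(S_1,M_1),\cA(S_2,M_2))$, the formula $\phi(x_\alpha)=x_{\psi(\alpha)}$ defines an isomorphism $\psi\colon K(S_1,M_1)\to K(S_2,M_2)$. It matches the dual pairs of the two surfaces.
\end{proposition}

\begin{proof}
By Proposition \ref{p:alg}(a), $\psi$ is a well-defined bijection of the sets of quasi-arcs. By \S\ref{ss:lambda}, the admissible points are the homomorphisms to $\RR$ that equal $1$ on the boundary variables and are at least $1$ on the quasi-cluster variables. So composition with $\phi$ is a bijection between the admissible points of the two surfaces.

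By Proposition \ref{p:alg}(b), $\psi$ matches the pairs that are compatible or dual. By part (c) it matches the dual pairs among them. Hence it matches the compatible pairs.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) An isomorphism of quasi-arc complexes preserves quasi-triangulations and flips. So the first assertion follows from Proposition \ref{p:uni}. For unistructurality, apply it to the identity map of the common ring.

(b) The ring $\cA(S,M)$ has transcendence degree $n$ over the ground ring, so $Y$ is algebraically independent over that ring. We can therefore set the elements of $Y$ and the boundary variables equal to $1$. This sends every quasi-cluster variable to a positive integer, and so defines an admissible point $p$. Identifying variables with quasi-arcs, we have $Y\subseteq U(p)$.

In rank $1$ there is nothing to prove, so assume that $n\ge2$. If $\{t,d\}\subseteq U(p)$ is a dual pair, then its M\"obius loop $c$ is an arc. It lies in $U(p)$ because $x_c=x_tx_d$.

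Distinct dual pairs in $U(p)$ are disjoint. Indeed, $t$ determines $d$. If $t'\in U(p)$ is also dual to $d$, then $t'$ crosses $d$ but does not cross $c$, by Proposition \ref{p:ones}. It thus lies inside $c$ and equals $t$.

The stated replacement is therefore an invertible monomial change of variables. It produces $n$ distinct elements of $U(p)$ that include no dual pair. They are pairwise compatible by Proposition \ref{p:ones}, so they form a quasi-triangulation.
\end{proof}

\subsection{The isomorphism problem}

\begin{proof}[Proof of Theorem C]
A homeomorphism induces an isomorphism. Conversely, given an isomorphism, let $\psi$ be as in Proposition \ref{p:uni}. The two surfaces have the same rank $n$. A surface has a dual pair exactly when it is non-orientable, so they are both orientable or both non-orientable.

In the orientable case, apply Proposition \ref{p:or}. In the non-orientable case with $n\ge3$, apply Theorem A. Finally, a non-orientable surface with boundary has $\chi(S)\le0$. If $n\le2$, the formula $n=|M|-3\chi(S)$ forces both surfaces to be $\Mob_n$.
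\end{proof}

\section{Classification of automorphism groups}\label{s:aut}

We prove Theorem D and then describe the two surfaces that it excludes.

\subsection{Rank at least 3}

\begin{proof}[Proof of Theorem D]
By Proposition \ref{p:uni} there are homomorphisms
\[
\MCG(S,M)\longrightarrow\Aut\cA(S,M)\longrightarrow\Aut E(S,M).
\]
Their composite is bijective by Theorem A. It remains to show that the second one is injective.

Let $\phi$ lie in its kernel. By the uniqueness in Proposition \ref{p:graph}, $\phi$ fixes every quasi-cluster variable. Let $b\in\cB$, and take $c$ and $e$ as in Lemma \ref{l:tri}. Let $t$ be the one-sided loop inside $c$, and let $c'$ be the flip of $c$. The flip region is a quadrilateral with sides $t,t,b,e$, so \eqref{e:1} reads
\[
x_cx_{c'}=x_t(x_b+x_e).
\]
Since $\cA(S,M)$ is a domain, $\phi(x_b)=x_b$. Thus $\phi$ fixes all the generators.
\end{proof}

\subsection{The two small M\"obius strips}\label{ss:small}

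\begin{proposition}
\textup{(a)} The group $\Aut\cA(\Mob_1)$ has order $2$. Its nontrivial element is not induced by a homeomorphism.

\textup{(b)} Every element of $\Aut\cA(\Mob_2)$ is induced by a homeomorphism. This group is $\ZZ/2\times\ZZ/2$ with coefficients and $\ZZ/2$ without them.

\textup{(c)} Both $E(\Mob_1)$ and $E(\Mob_2)$ have automorphisms that are not induced by homeomorphisms.
\end{proposition}

\begin{proof}
The only quasi-arcs of $\Mob_1$ are a dual pair $t,d$, and the only relation is $x_tx_d=x_b$. Exchanging $x_t$ and $x_d$ defines an automorphism. No homeomorphism sends an arc to a closed curve. This proves (a) and the first half of (c).

Let $p,q$ be the marked points of $\Mob_2$, and let $b,b'$ be its boundary segments. Its quasi-arc complex is the hexagon with consecutive vertices
\[
d,\quad c_p,\quad t_p,\quad e,\quad t_q,\quad c_q.
\]
Here $d$ is the core curve, $t_p,t_q$ are the one-sided loops, $c_p,c_q$ are their M\"obius loops, and $e$ is the arc from $p$ to $q$. A rotation of this hexagon sends $d$ to an arc, which proves the rest of (c).

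An automorphism of the algebra fixes $d$, by Proposition \ref{p:uni}, since only $d$ lies in two dual pairs. It therefore acts on the hexagon either trivially or by exchanging $p$ and $q$. With coefficients, it also either fixes or exchanges $x_b$ and $x_{b'}$. These choices determine it. All four combinations are realized by the symmetries of the boundary circle that preserve $\{p,q\}$, and these extend over the strip. This proves (b).
\end{proof}

\end{document}
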